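# A short proof of the Hessian conjecture in Lorentzian signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let φ be a real polynomial whose Hessian has constant nonzero determinant and exactly one negative eigenvalue. In four variables, Liu proved that ∇φ is a polynomial automorphism when φ has a "constant pivot", when deg φ ≤ 5, and in several other cases. We give one elementary argument that proves these results without the extra hypotheses, in every degree and every dimension. It also determines all such φ.

## 1. Introduction

The Hessian conjecture [Me] asserts that if a polynomial $\phi$ in $n$ variables has constant nonzero Hessian determinant, then $\nabla\phi$ has a polynomial inverse. It is true for $n=2$ (Dillen [Di]), for $n=3$ (de Bondt [dB]), and for real polynomials with definite Hessian (Meng [Me]). It is false for $n\ge5$ (Meng and Yang [MY], building on Alpöge's counterexample to the Jacobian conjecture). For $n=4$, Ni [Ni] proved it for quartics.

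The *index* of a real symmetric bilinear form is its number of negative eigenvalues. The best previous results for index one are due to Liu [Li] and concern $n=4$. Write $\phi_j$ for the homogeneous part of $\phi$ of degree $j$. A *pivot* is a constant vector $\xi\ne0$ such that $D_\xi^2\phi$ is constant. The *Hesse system* $\mathcal H_\phi$ is the complex span of the quadratic forms $\operatorname{Hess}\phi(x)-\operatorname{Hess}\phi(x')$. Liu proved the following.

1. The map $\nabla\phi$ is a polynomial automorphism if $\phi$ has a pivot, if $\deg\phi\le5$, or if $\dim\mathcal H_\phi\le4$.
2. A pivot exists if $\phi=\phi_d+\dots+\phi_{d-k}+\phi_2+\phi_1+\phi_0$, where either $k=1$ and $d\ge4$, or $d\ge4k+3$. A pivot also exists if $\det\operatorname{Hess}(\phi-\phi_2)\equiv0$.
3. A pivot exists if and only if the multiplication map $\mu_\phi:\{\text{cubic forms}\}\otimes\mathcal H_\phi\to\{\text{quintic forms}\}$ has rank at most $55$.

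The general case of index one in four variables is left open in [Li]. We prove it in every dimension.

**Theorem 1.** *Let $n\ge2$, and let $\phi$ be a real polynomial on $\mathbb R^n$ whose Hessian has constant nonzero determinant and index one. There are affine coordinates $(s,t,y)\in\mathbb R\times\mathbb R\times\mathbb R^{n-2}$ in which*
$$\phi=st+\tfrac12\,y^{\top}A(s)\,y+\beta(s)^{\top}y+\gamma(s),\tag{1}$$
*where $A,\beta,\gamma$ are polynomial in $s$, and $A(s)$ is positive definite with constant determinant. The map $\nabla\phi$ is a polynomial automorphism.*

Statements 1–3 follow at once, because their conclusions always hold.

**Corollary 2.** *Every $\phi$ as in Theorem 1 has a pivot and satisfies $\det\operatorname{Hess}(\phi-\phi_2)\equiv0$. If $n=4$, then $\operatorname{rank}\mu_\phi\le55$.*

*Proof.* Take $\xi=\partial_t$. Since $D_\xi\phi=s$ is affine, $(\operatorname{Hess}\phi)\xi$ is constant. Hence $\xi$ is a pivot, and it lies in the kernel of $\operatorname{Hess}(\phi-\phi_2)$ and of every member of $\mathcal H_\phi$. Every form in the image of $\mu_\phi$ therefore vanishes at $\xi$. So this image is a proper subspace of the $56$-dimensional space of quintics. ∎

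**What is simpler.** The proofs in [Li] treat separately the possible degrees and ranks of the leading form. They invoke the theorems of Gordan–Noether, Jörgens–Calabi–Pogorelov and Hartman–Nirenberg, Keller's birational theorem, de Bondt's three-variable theorem, and classifications of small-rank Hessians and quasi-translations. We use none of these, and no result of [Li]. We need only linear algebra and calculus, including Frobenius' theorem for a hyperplane field.

The idea is to give the variables weights with the largest possible sum, subject to $\phi$ having weighted degree at most $1$. If the leading form had singular Hessian, one local computation would show that the sum can be increased. So the sum is $n/2$, and this leads directly to (1).

**Sources of ideas.** Weighted leading forms were applied to this problem by de Bondt [dB]. Optimizing over all weights and coordinates is in the spirit of geometric invariant theory [Ke]. The lines along the kernel of a singular Hessian go back to Gordan and Noether [GN], and are also used in [Li, §6]. The operator $J$ in Section 4 is, up to sign, the splitting tensor of submanifold geometry; compare [DG].

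Liu obtained (1) for $n=4$ assuming a pivot. Three short arguments below also have counterparts in his paper: the bound $|w|\le n/2$, the constancy of $\ker M(s)$, and the positivity of a pencil in Step 5. All are proved here.

## 2. Preliminaries

The property of having index at most one passes to limits of forms. We also use the following standard fact.

**Lemma 3.** *Let $\langle\,,\rangle$ be a symmetric bilinear form of index at most one, with kernel $K$. If $\ell\notin K$ and $\langle\ell,\ell\rangle=0$, then the restriction of the form to $\ell^\perp$ is positive semidefinite with kernel $K+\mathbb R\ell$. In particular, if $K=0$, the form does not vanish identically on any $2$-plane.*

*Proof.* Choose $u$ with $\langle u,\ell\rangle\neq0$. The plane $P=\operatorname{span}(u,\ell)$ has signature $(1,1)$. So the form is positive semidefinite on $P^\perp$, with kernel $K$. Finally, $\ell^\perp=\mathbb R\ell\oplus P^\perp$. ∎

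A *weighting* $w$ consists of linear coordinates $x_1,\dots,x_n$ and real numbers $w_1,\dots,w_n$, **which may be zero or negative**. The monomial $x^m$ has weight $w\cdot m$. Let $\deg_wf$ be the largest weight of a monomial of $f$, with $\deg_w0=-\infty$. Put $|w|=w_1+\dots+w_n$.

Order the coordinates so that $w_1\le\dots\le w_n$. A triangular change of coordinates, replacing $x_i$ by a combination of $x_1,\dots,x_i$, cannot increase $\deg_w$, and neither can its inverse. So $\deg_w$ depends only on the numbers $w_i$ and the flag of subspaces $\operatorname{span}(x_1,\dots,x_i)$. This has two consequences.

* **(W1)** The coordinates of a weighting may be taken orthonormal, by Gram–Schmidt.
* **(W2)** Any two weightings may be taken to use the same coordinates, after permuting the weights. Indeed, any two flags have a common adapted basis, up to order (the Bruhat decomposition).

For a polynomial $f$ and a point $p$, write
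$$f^p(x)=f(p+x)-f(p)-df_p(x).$$

The following is the key statement. It is proved in Section 4.

**Proposition 4.** *Let $h$ be a real polynomial with no terms of degree less than two. Suppose that its Hessian is everywhere singular and of index at most one. Then there is a weighting $c$ with $|c|=1$ and $\deg_ch\le0$.*

A typical example is $h=st+\frac12(z+sk)^2$, with weights $-1,0,1,1$ for $s,z,t,k$.

## 3. Proof of Theorem 1

For quadratic $\phi$, the theorem follows from Sylvester's law of inertia. So let $d=\deg\phi\ge3$, and put $\kappa=\det\operatorname{Hess}\phi$.

**Lemma 5.** *Through every point $p$ passes an affine hyperplane on which $\phi$ restricts to a polynomial of degree at most two with singular Hessian.*

*Proof.* Replace $\phi$ by $\phi^p$. Call a weighting $w$ *admissible* if $\deg_w\phi\le1$.

Since $\det\operatorname{Hess}\phi(0)\ne0$, in any linear coordinates there is a permutation $\pi$ such that every $x_ix_{\pi(i)}$ occurs in $\phi$. An admissible weighting therefore satisfies
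$$w_i+w_{\pi(i)}\le1\ \text{ for all } i,\qquad\text{and hence}\qquad |w|\le n/2.\tag{2}$$
As the coordinates vary, the set of exponents occurring in $\phi$ has only finitely many possibilities. For each of them, the admissible weights form a nonempty polyhedron on which the linear function $|w|$ is bounded above. So there is an admissible weighting $w$ with $|w|$ maximal.

Suppose that $|w|<n/2$. The part of $\phi$ of weight exactly $1$ is
$$h(x)=\lim_{\lambda\to+\infty}\lambda^{-1}\phi(\lambda^{w_1}x_1,\dots,\lambda^{w_n}x_n).$$
The polynomials on the right have Hessians of index one and determinant $\kappa\lambda^{2|w|-n}\to0$. So Proposition 4 gives a weighting $c$ with $|c|=1$ and $\deg_ch\le0$.

By (W2), we may write $w$ and $c$ in common coordinates. In these coordinates, the monomials $x^m$ of $h$ satisfy $w\cdot m\le1$ and $c\cdot m\le0$. Those of $\phi-h$ satisfy $w\cdot m<1$. Thus $w+\varepsilon c$ is admissible for small $\varepsilon>0$, contradicting maximality.

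Hence $|w|=n/2$, and (2) gives $w_i+w_{\pi(i)}=1$ for all $i$. So there are as many weights above $\frac12$ as below it. There is at least one of each kind, because $d\ge3$. If two weights $w_i,w_j$ exceeded $\frac12$, then $\operatorname{Hess}\phi(0)$ would vanish on $\operatorname{span}(\partial_i,\partial_j)$, contrary to Lemma 3. After reordering, we therefore have
$$w_1<\tfrac12<w_n,\qquad w_i=\tfrac12\quad(1<i<n).$$
Every monomial of $\phi$ has degree at least two and weight at most $1$. So a monomial not involving $x_1$ is quadratic and does not involve $x_n$. The hyperplane $x_1=0$ is as required. ∎

The top form $\phi_d$ vanishes on the direction space of each hyperplane in Lemma 5. These hyperplanes thus have at most $d$ directions. They cover $\mathbb R^n$, so infinitely many of them are parallel.

Choose linear coordinates $(s,u)\in\mathbb R\times\mathbb R^{n-1}$ in which these parallel hyperplanes are level sets of $s$. The third $u$-derivatives of $\phi$ and the determinant of its $u$-Hessian vanish on infinitely many level sets, hence identically. Therefore
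$$\phi=\tfrac12u^{\top}M(s)u+b(s)^{\top}u+\gamma(s),\qquad\det M\equiv0,$$
with $M$ symmetric.

By Lemma 3, $\ker M(s)$ is a line for every $s$. Locally it is spanned by a smooth vector $e(s)$. For every $u$,
$$0\ne(\operatorname{Hess}\phi)\begin{pmatrix}0\\ e\end{pmatrix}=\begin{pmatrix}e^{\top}(M'u+b')\\0\end{pmatrix}.$$
An affine function of $u$ with no zero is constant, so $M'e=0$. Differentiating $Me=0$ now gives $Me'=0$. Hence the line $\ker M(s)$ does not depend on $s$.

Write $u=(t,y)$, with $\partial_t$ spanning this line. Then
$$\phi=tf(s)+\tfrac12y^{\top}A(s)y+\beta(s)^{\top}y+\gamma(s),\qquad \kappa=-f'(s)^2\det A(s).$$
So the polynomials $f'$ and $\det A$ are nonzero constants. Taking $f(s)$ as the new coordinate $s$ gives (1). Lemma 3 with $\ell=\partial_t$ shows that $A(s)$ is positive definite.

Finally, $A^{-1}$ is polynomial because $\det A$ is constant. We recover the coordinates from the gradient by the successive polynomial formulas
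$$s=\partial_t\phi,\qquad y=A(s)^{-1}\bigl(\nabla_y\phi-\beta(s)\bigr),\qquad t=\partial_s\phi-\tfrac12y^{\top}A'(s)y-\beta'(s)^{\top}y-\gamma'(s).$$
An affine change of coordinates composes the gradient map with invertible affine maps, so the conclusion also holds in the original coordinates. ∎

## 4. Proof of Proposition 4

Write $H_x=\operatorname{Hess}h(x)$, $\langle u,v\rangle=H_x(u,v)$ and $K=\ker H_x$. We usually omit the base point $x$.

Suppose first that a constant vector $v\ne0$ satisfies $H_xv=0$ for all $x$. Then $D_vh$ is constant, and it vanishes at $0$. Choose coordinates with $v=\partial_n$ and take $c=(0,\dots,0,1)$.

From now on assume that there is no such vector. We prove the following.

> $(*)$ Every nonempty open set $U$ contains a point $p$ such that $\deg_ch^p\le0$ in suitable linear coordinates, where $c=(-1,0,\dots,0,1,1)$.

This suffices. Take such points $p\to0$, so that $h^p\to h$. By (W1) the coordinates can be taken orthonormal, so they converge along a subsequence. The coefficients of the monomials with $c\cdot m>0$ remain zero in the limit.

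We shrink $U$ freely, and all fields below are real analytic on $U$. Several identities will be polynomial in a parameter $\tau$. Once they hold for small $\tau$, they hold for all $\tau$, and they may be differentiated in $x$.

### Step 1. A kernel field with nilpotent derivative

Shrink $U$ so that $H$ has constant rank and one fixed subspace $E$ is complementary to $K$ at every point. Fix a vector outside $E$, and let $\eta(x)\neq0$ be its projection to $K$ along $E$. The derivative $Jv:=D_v\eta$ takes values in $E$. Also $J\not\equiv0$, since there is no constant kernel vector.

Differentiating $H\eta=0$ gives $\langle Jv,u\rangle=-D^3h(\eta,v,u)$. So $J$ is self-adjoint, and $JK\subseteq K\cap E=0$. In particular $D_\eta\eta=0$, so the integral curves of $\eta$ are straight lines. Since $H\eta=0$, we get $dh_{x+\tau\eta(x)}=dh_x$. Differentiating in $x$ gives
$$H_{x+\tau\eta}(I+\tau J)=H_x .$$
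Suppose $Jv=\lambda v$ over $\mathbb C$ with $\lambda\ne0$. Putting $\tau=-1/\lambda$ gives $H_xv=0$, so $Jv=0$ and $v=0$. Thus $J$ is nilpotent.

### Step 2. The shape of $J$

Let $r\ge1$ be maximal with $J^r\not\equiv0$. Let $\ell$ be a nonzero column of $J^r$, rescaled on a smaller $U$ so that one fixed coordinate equals $1$. Then $\ell\in\operatorname{im}J\cap\ker J$, so $\ell\notin K$ and $\langle\ell,\ell\rangle=0$. Put
$$\theta=\langle\ell,\cdot\rangle,\qquad W=\ker\theta,\qquad Lv=D_v\ell .$$
The vector $Lv$ lies in $E$ and its normalized coordinate is $0$. Hence
$$Lv\in K+\mathbb R\ell\ \Longrightarrow\ Lv=0.\tag{3}$$

By Lemma 3, $\overline W=W/(K+\mathbb R\ell)$ is a Euclidean space. The operator induced on it by $J$ is self-adjoint and nilpotent, hence zero. So the symmetric form $\langle J\cdot,\cdot\rangle$ vanishes on the hyperplane $W$. It therefore equals $\alpha\otimes\theta+\theta\otimes\alpha$ for a unique covector $\alpha\ne0$.

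Since $J$ kills $K+\mathbb R\ell$, so does $\alpha$. Thus $\alpha=\langle a,\cdot\rangle$ for a unique $a\in E\cap W$, and
$$Jv=\alpha(v)\,\ell+\theta(v)\,a.\tag{4}$$

### Step 3. We have $L\ell=0$ and $LW\subseteq W$

Put $W_0=W\cap\ker\alpha$; it contains $\ell$. Second derivatives of $\eta$ are symmetric, so $(D_vJ)u=(D_uJ)v$. Insert (4), and use
$$(D_u\theta)(v)=D^3h(u,\ell,v)+\langle Lu,v\rangle.$$
For $v\in W_0$ and arbitrary $u$, this gives
$$\alpha(u)\,Lv+\theta(u)\,D_va\equiv\bigl(\langle Lu,v\rangle-\langle Lv,u\rangle\bigr)\,a\pmod{\mathbb R\ell}.\tag{5}$$
After shrinking $U$, one of two cases holds throughout.

*Case A: $\langle a,a\rangle=0$.* By Lemma 3, $a=\rho\ell$ with $\rho\neq0$, and so $W_0=W$. Now (5) says that $2\rho\,\theta(u)Lv\in\mathbb R\ell$. By (3), $LW=0$.

*Case B: $\langle a,a\rangle>0$.* Here $W=W_0\oplus\mathbb Ra$. In (5), take first $u=a$ and then $u\notin W$. For $v\in W_0$ we obtain
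$$Lv,\ D_va\in\operatorname{span}(\ell,a),\qquad\langle La,v\rangle=2\langle Lv,a\rangle.\tag{6}$$
The last identity comes from pairing the equation for $u=a$ with $a$.

Differentiate $\langle\ell,\ell\rangle=0$ along $a$, and $\langle\ell,a\rangle=0$ along $\ell$. Since $\langle\ell,D_\ell a\rangle=0$ by (6), we get
$$2\langle La,\ell\rangle=-D^3h(a,\ell,\ell)=\langle L\ell,a\rangle.$$
But (6) also gives $\langle La,\ell\rangle=2\langle L\ell,a\rangle$. So both numbers vanish.

The vanishing of $\langle La,\ell\rangle$ means that $La\in W$, so $LW\subseteq W$ by (6). The vanishing of $\langle L\ell,a\rangle$ gives $L\ell\in\mathbb R\ell$ by (6), so $L\ell=0$ by (3).

### Step 4. We have $\operatorname{im}L\subseteq W$ and $LW=0$

Since $L\ell=J\ell=0$, the integral curves of $\ell$ are straight lines on which $\ell$ and $\eta$ are constant. As $\langle\ell,\ell\rangle=0$, it follows that
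$$h(x+\tau\ell)=h(x)+\tau\,dh_x(\ell),\qquad H_{x+\tau\ell}\,\eta=0.\tag{7}$$
Here and below, fields without a subscript are evaluated at $x$.

Differentiating the first identity in $x$ gives
$$(dh_{x+\tau\ell}-dh_x)\circ(I+\tau L)=\tau\theta.$$
Since $LW\subseteq W$, we have $\theta\circ L=\nu\theta$ for a scalar $\nu$. So $dh_{x+\tau\ell}-dh_x=\tau\theta/(1+\nu\tau)$ for small $\tau$. The left side is polynomial in $\tau$, so $\nu=0$. Thus $\operatorname{im}L\subseteq W$, and
$$dh_{x+\tau\ell}=dh_x+\tau\theta,\qquad H_{x+\tau\ell}\,\ell=\theta.\tag{8}$$

It remains to prove $LW=0$ in Case B. Differentiate the second identity of (7) along $v\in W$. By (4) and (8),
$$D^3h_{x+\tau\ell}(v+\tau Lv,\eta,\cdot)=-\alpha(v)\,\theta.$$
Suppose $Lv=\lambda v$ with $\lambda\ne0$ real. Putting $\tau=-1/\lambda$ gives $v\in W_0$. By (6), $v=Lv/\lambda$ then lies in $\operatorname{span}(\ell,a)\cap W_0=\mathbb R\ell$. So $Lv=0$ and $v=0$. Hence $L|_W$ has no nonzero real eigenvalue.

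Now consider the form
$$g(u,v)=\langle u,v\rangle+\frac{\alpha(u)\alpha(v)}{\langle a,a\rangle}$$
on $W$. It is positive semidefinite with kernel $K+\mathbb R\ell$. For $u,v\in W_0$, (6) gives
$$g(Lv,u)=0,\qquad g(Lv,a)=2\langle Lv,a\rangle=\langle La,v\rangle=g(v,La).$$
So $L|_W$ is self-adjoint for $g$. It induces on $\overline W$ an operator that is diagonalizable over $\mathbb R$ and has no nonzero eigenvalue. This operator is zero, and (3) gives $LW=0$.

### Step 5. The field $W$ is tangent to affine hyperplanes

Differentiate the first identity of (8) along $v\in W$. Since $Lv=0$,
$$H_{x+\tau\ell}(v,u)=\langle v,u\rangle+\tau\,(D_v\theta)(u)\qquad(u,v\in W).$$
By the second identity of (8) and Lemma 3, the left side is positive semidefinite on $W$ for every real $\tau$. Hence the symmetric form $(D_v\theta)(u)$ vanishes on $W$.

By Frobenius' theorem, $W$ is integrable. Moreover $D_v\theta\in\mathbb R\theta$ for $v\in W$, so $W$ is constant along each leaf. The leaves are therefore open subsets of affine hyperplanes.

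The $2$-plane $N=\operatorname{span}(\eta,\ell)\subseteq W$ is also constant along each leaf, since $D_v\ell=0$ and $D_v\eta=\alpha(v)\ell$ for $v\in W$. As $\langle N,W\rangle=0$, we conclude:
$$\text{for }x\in U\text{ and a fixed vector }\xi\in N_x,\text{ the polynomial }D_\xi h\text{ is constant on }x+W_x.\tag{9}$$
In particular, $D^jh_x(\xi,\dots,\xi)=0$ for all $j\ge2$.

### Step 6. Reading off the weights

Take $p\in U$, move it to the origin, and replace $h$ by $h^p$. Choose linear coordinates such that, at the origin, $W=\{x_1=0\}$ and $N=\operatorname{span}(\partial_{n-1},\partial_n)$. Write $s=x_1$, and fix $\xi\in\operatorname{span}(\partial_{n-1},\partial_n)$. We claim that
$$s^j\ \text{ divides }\ D_\xi^jh\qquad(j\ge0).\tag{10}$$
The case $j=0$ is trivial. The case $j=1$ follows from (9) and $dh_0=0$.

On the leaf $s=0$, write $\xi=f_1\eta+f_2\ell$. Extend $f_1,f_2$ independently of $s$, and put $X=f_1\eta+f_2\ell$ near the origin. Both $J$ and $L$ take values in $W$, so $\partial_sX\in W$. On $s=0$ we thus have $X=\xi$, and $\partial_sX$ has no $\partial_s$-component. Hence
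$$X=\xi+s^2q_1\,\partial_s+s\sum_{i\ge2}q_i\,\partial_i$$
with analytic functions $q_i$.

Let $j\ge2$. Since $X(x)\in N_x$, Step 5 gives $D^jh(X,\dots,X)=0$. Expand this by multilinearity. One term is $D_\xi^jh$. Every other term is an analytic multiple of
$$s^{2k+l}\,\partial_s^{\,k}\,\partial_{i_1}\!\cdots\partial_{i_l}\,D_\xi^{\,j-k-l}h,\qquad k+l\ge1,\quad i_1,\dots,i_l\ge2.$$
By induction, such a term vanishes along $s=0$ to order at least
$$(2k+l)+(j-k-l)-k=j.$$
This proves (10).

By polarization, $s^{k+l}$ divides $\partial_{n-1}^k\partial_n^lh$ for all $k,l$. So every monomial $x^m$ of $h$ satisfies $m_1\ge m_{n-1}+m_n$. This is $(*)$, and the proof is complete. ∎

## 5. Other signatures

The proof of Lemma 5 uses only that the index is at most one. Its conclusion is impossible for a positive definite Hessian. So the same argument recovers the polynomial case of the Jörgens–Calabi–Pogorelov theorem: in index zero, $\phi$ is quadratic.

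Applying these results to $\pm\phi$, the real Hessian conjecture holds in signature $(n_+,n_-)$ whenever $\min(n_+,n_-)\le1$. Meng and Yang [MY] give an integer polynomial in five variables with Hessian determinant $128$ and non-injective gradient. Its signature must therefore be $(3,2)$. Changing its sign and adding or subtracting squares of new variables gives counterexamples whenever $\min(n_+,n_-)\ge2$ and $n_++n_-\ge5$. The only signature left undecided is $(2,2)$.
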